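\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Facet Volume Rigidity of Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalai and Fogelsanger showed that a generic simplicial $(d-1)$-manifold in $\R^d$ is rigid when its edge lengths are fixed. Cruickshank, Jackson and Tanigawa showed that one may instead fix the volumes of the $k$-faces, for any $1\le k\le d-3$. The corresponding statement for facets is false in general. We prove that it holds for every flag $(d-1)$-manifold with $d\ge5$, with exactly one exception: the boundary of the $5$-dimensional cross-polytope. In particular, a generic flag simplicial polytope of dimension at least six is determined up to finitely many congruence classes by its combinatorial type and its facet volumes. The theorem has infinitely many exceptions when $d=3,4$, and it fails in every dimension if minimal non-faces of size three are allowed.
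\end{abstract}

\noindent{\small{\bf MSC classification:} 52C25 (Primary); 05E45, 52B11, 57Q15 (Secondary)}

\section{Introduction}

We ask when the volumes of the facets of a triangulated hypersurface determine its shape. A {\em realisation} of a hypergraph $H=(V,E)$ in $\R^d$ is a map $p:V\to\R^d$. It is {\em generic} if its $d|V|$ coordinates are algebraically independent over $\mathbb Q$. It is {\em volume rigid} if all nearby realisations which give each hyperedge the same volume are congruent to $p$. We call $H$ {\em volume rigid in $\R^d$} if its generic realisations are volume rigid.

Suppose that $H$ consists of the $k$-faces of a simplicial $(d-1)$-manifold. (Manifolds will always be closed and connected.) For $k=1$, the rigidity of $H$ in $\R^d$ was proved by Kalai \cite{K} when $d\ge4$ and by Fogelsanger \cite{F} when $d\ge3$. Cruickshank, Jackson and Tanigawa \cite{CJT} proved it for $1\le k\le d-3$. They conjectured it for $k=d-2$, and confirmed this for $d\le6$. The starting point for their results is that a single facet is rigid under the volumes of its $k$-faces when $k\le d-3$.

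The case $k=d-1$ is different. Each facet now carries only one constraint, and there are manifolds with too few facets to be rigid. It is remarked in \cite{CJT} that families of $d$-uniform hypergraphs which are volume rigid in $\R^d$ appear hard to find at all. The one family recorded there is that of the complete hypergraphs on at least $d+2$ vertices, due to Lew, Nevo, Peled and Raz \cite{LNPR}. These cannot occur among the facets of a manifold, where each ridge lies in only two facets.

We will settle the case $k=d-1$ for flag manifolds when $d\ge5$. A simplicial complex $\cS$ is {\em flag} if every set of pairwise adjacent vertices is a face. We write $H(\cS)$ for the hypergraph of facets of $\cS$.

\begin{theorem}\label{thm:main}
Let $d\ge5$ and let $\cS$ be a flag simplicial $(d-1)$-manifold or, more generally, a flag normal $(d-1)$-pseudomanifold. Then $H(\cS)$ is volume rigid in $\R^d$ if and only if $\cS$ is not the boundary complex of the $5$-dimensional cross-polytope.
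\end{theorem}

For example, the theorem gives rigidity for the barycentric subdivision of every simplicial manifold of dimension at least four. It also has the following global consequence.

\begin{corollary}\label{cor:finite}
Let $\cS$ be one of the rigid complexes in Theorem \ref{thm:main} and let $p$ be a generic realisation of $\cS$ in $\R^d$. Then the realisations with the same facet volumes as $p$ form finitely many congruence classes.
\end{corollary}

Minkowski's theorem says that a convex polytope is determined by the volumes and the outer normals of its facets. By Corollary \ref{cor:finite}, omitting the normals leaves only a finite ambiguity for a generic flag simplicial polytope of given combinatorial type and dimension at least six. The question of which vectors occur as facet volumes, with no type prescribed, is studied in \cite{BBH}. Facet volumes of $(d-1)$-complexes in $\R^{d-1}$, which can determine a realisation only up to affine maps, are studied in \cite{BS,BNP}.

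The bound $d\ge5$ is best possible. A flag $2$-sphere with $n$ vertices has $2n-4<3n-6$ facets. The suspension of a flag $2$-sphere with $n-2$ vertices has $4n-16<4n-10$ facets. Hence neither is volume rigid. Flagness says that all minimal non-faces have size two, and this bound is also best possible.

\begin{proposition}\label{prop:sharp}
Let $d\ge4$. Let $\cS$ be the join of $\lfloor d/2\rfloor$ cycles of length three and, if $d$ is odd, one pair of non-adjacent vertices. Then $H(\cS)$ is not volume rigid in $\R^d$.
\end{proposition}

These spheres have fewer than $2d$ vertices and at least $3^{\lfloor d/2\rfloor}$ facets. So having far more constraints than degrees of freedom does not in itself explain Theorem \ref{thm:main}.

We prove the theorem by contracting $\cS$ to an iterated suspension of a cycle and then reversing the contractions. The usual induction on edge contractions meets two obstacles. Contracting an edge of an induced $4$-cycle destroys flagness, see \cite{LN}. And once flagness is lost, an edge may lie in only $d-1$ facets, which is one too few to control a new vertex. In Section \ref{sec:lemmas} we show how the missing constraint can be recovered by splitting a vertex into three. In Section \ref{sec:flag} we use this to reverse the contraction of {\em any} connected vertex set which misses a facet. The base cases are proved in Section \ref{sec:base}, and the proofs are completed in Section \ref{sec:proofs}. No computer calculations are needed.

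\section{Volume rigidity and flag complexes}

We write $X+u$ and $X-u$ for the addition and deletion of an element $u$. The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $\one$ is the all-ones vector.

\subsection{Infinitesimal volume rigidity}

All our hypergraphs are $d$-uniform and are realised in $\R^d$. For a hyperedge $\sigma=\{v_1,\dots,v_d\}$ put
\[
F_\sigma(p)=\|(p_{v_2}-p_{v_1})\wedge\dots\wedge(p_{v_d}-p_{v_1})\|^2 .
\]
This polynomial is a constant multiple of the squared volume of $p(\sigma)$. Let $r(H)$ be the rank of the Jacobian of $(F_\sigma)_{\sigma\in E}$ at a generic point. We use the standard criterion, see \cite[Section 2.3]{CJT}, that a hypergraph with at least $d+1$ vertices is volume rigid in $\R^d$ if and only if $r(H)$ attains its upper bound $d|V|-\binom{d+1}2$.

The generic rank of a polynomial matrix is at least its rank at any particular point. We will use this repeatedly, together with the following variant. If a homogeneous linear system depends continuously on a parameter, and has only the zero solution when the parameter is zero, then the same holds for all small values of the parameter.

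If $P$ is the matrix with rows $p_{v_1},\dots,p_{v_d}$, then $F_\sigma(p)=\|n_\sigma\|^2$, where $n_\sigma=\adj(P)\one$ is normal to $p(\sigma)$. For a positive definite matrix $Q$, let $g_Q$ be the positive multiple of $Q^{-1/2}$ whose adjugate is $Q^{1/2}$. Then
\begin{equation}\label{eq:metric}
F_\sigma(g_Q\circ p)=n_\sigma^\top Q\,n_\sigma .
\end{equation}

\subsection{Cycles and flag pseudomanifolds}

As in Fogelsanger's work \cite{F}, we use homological cycles to keep track of contractions. A {\em chain} is a family of sets of equal size, and chains are added modulo two. The boundary $\partial\rho$ of a set $\rho$ is the chain $\{\rho-u:u\in\rho\}$, which we call a {\em simplex boundary}. We extend $\partial$ linearly, and call a chain $Z$ a {\em cycle} if $\partial Z=0$. A simplex boundary contains no non-zero cycle other than itself.

If $Z$ is a cycle, then so is the {\em link} $\{\sigma\sm\gamma:\gamma\subseteq\sigma\in Z\}$ of any set $\gamma$. For any map $\pi$ on the vertices, so is the chain $\pi_*Z$ obtained by summing $\pi(\sigma)$ over those $\sigma\in Z$ on which $\pi$ is injective. To avoid confusion, cycles in the sense of graph theory will from now on be called {\em polygons}. The polygon of length $m$ is $C_m$.

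A {\em normal $(d-1)$-pseudomanifold} is a finite complex in which all facets have size $d$, each face of size $d-1$ (or {\em ridge}) lies in exactly two facets, and the link of each face of size at most $d-2$, including the empty face, is connected. We need the following standard facts, see \cite{BD}. Simplicial manifolds are normal pseudomanifolds, and so are links in normal pseudomanifolds. Any two facets of a normal pseudomanifold are joined by a sequence of facets in which consecutive terms share a ridge. Hence the only non-zero cycle of facets is the family of all facets.

Links in a flag complex are flag induced subcomplexes. In a flag normal $(d-1)$-pseudomanifold, the link of a face of size $d-2$ is therefore an induced polygon of length at least four. We write $N(v)$ for the set of neighbours of $v$ and put $N[v]=N(v)+v$. The suspension of $\cS$ is denoted by $\Sigma\cS$, so $\Sigma^{d-2}C_4$ is the boundary complex of the $d$-dimensional cross-polytope.

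\begin{lemma}\label{lem:boundary}
Let $\cK$ be a flag normal pseudomanifold with facets of size at least three. Let $Y$ be a non-empty set of vertices of $\cK$, and suppose that the chain $R$ of facets disjoint from $Y$ is non-zero. Then $\partial R\ne0$. If $\partial R$ is a simplex boundary $\partial\rho$, then $R=\{\rho\}$.
\end{lemma}
\begin{proof}
Since $R$ omits a facet, it contains no non-zero cycle. Thus $\partial R\neq0$. If $\partial R=\partial\rho$, then the vertices of $\rho$ are pairwise adjacent and lie outside $Y$, so $\rho\in R$. The other members of $R$ form a cycle, which must be zero.
\end{proof}

\section{Three splitting lemmas}\label{sec:lemmas}

\subsection{A contraction lemma}

Let $H=(V,E)$ and $\emptyset\ne A\subseteq V$. We form $H/A$ by deleting the hyperedges with at least two vertices in $A$, identifying $A$ to a single vertex $*$, and discarding repeated hyperedges. If $A\subseteq C\subseteq V$, we write $C/A$ for the image of $C$.

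To describe a cluster $C$ of points which are very close together, we regard all other vertices as fixed directions. Take vectors $z_c\in\R^d$ for $c\in C$ and $x_u\in\R^d$ for $u\in V\sm C$. For each hyperedge $\sigma$ with $\sigma\cap C=\{c_1,\dots,c_k\}$ and $k\ge2$, put
\[
G^C_\sigma(z;x)=\Big\|\bigwedge_{i=2}^k(z_{c_i}-z_{c_1})\wedge\bigwedge_{u\in\sigma\sm C}x_u\Big\|^2 .
\]
Let $r_H(C)$ be the generic rank of the Jacobian of these polynomials with respect to $z$ alone. Then $r_H(V)=r(H)$, and translation invariance gives $r_H(C)\le d(|C|-1)$. We say that $C$ is {\em solid} in $H$ if equality holds. Single vertices are solid.

Our first lemma uses the limiting argument behind Whiteley's vertex splitting lemma \cite{W}. That argument was adapted to volumes, for $|A|=2$, in \cite[Section 3.2]{CJT}.

\begin{lemma}\label{lem:contract}
Let $\emptyset\ne A\subseteq C\subseteq V$. Then $r_H(C)$ is at least the generic rank, with respect to $(z,z')$, of the Jacobian of the polynomials
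\begin{equation}\label{eq:joint}
G^{C/A}_\sigma(z;x)\ \text{ of } H/A\qquad\text{and}\qquad G^A_\sigma(z';x')\ \text{ of } H,
\end{equation}
where $x'_u=z_u-z_*$ for $u\in C\sm A$ and $x'_u=x_u$ for $u\notin C$. In particular,
\[
r_H(C)\ge r_{H/A}(C/A)+r_H(A).
\]
\end{lemma}
\begin{proof}
Substitute $z_a=z_*+\varepsilon z'_a$ for $a\in A$ in each $G^C_\sigma$. When $k=|\sigma\cap A|\ge2$, divide the result by $\varepsilon^{2(k-1)}$. We obtain polynomials in $\varepsilon,z,z',x$ whose Jacobian with respect to $(z,z')$ has rank at most $r_H(C)$ for $\varepsilon\ne0$, and hence also for $\varepsilon=0$. At $\varepsilon=0$ they are the polynomials \eqref{eq:joint}. The first family does not involve $z'$, so the Jacobian is block triangular and the last inequality follows.
\end{proof}

We will use the following three rules. The first two follow from Lemma \ref{lem:contract}, and the third from the definition.
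\begin{enumerate}
\item[(S1)] If $A$ is solid in $H$, and $H/A$ is volume rigid with at least $d+1$ vertices, then $H$ is volume rigid.
\item[(S2)] If $A\subseteq C$, $A$ is solid in $H$ and $C/A$ is solid in $H/A$, then $C$ is solid in $H$.
\item[(S3)] Suppose that $A$ is solid in $H$, and that the union of the hyperedges with at least two vertices in $A$ contains at most one vertex of $B$. Then the image of $A$ is solid in $H/B$.
\end{enumerate}

\subsection{Splitting a vertex into two}

\begin{lemma}\label{lem:two}
Let $d\ge4$, let $A$ be a pair of vertices of $H$, and put $\Lambda=\{\sigma\sm A:A\subseteq\sigma\in E\}$. If $\Lambda$ contains a non-zero cycle and $\Lambda$ is not a simplex boundary, then $A$ is solid.
\end{lemma}
\begin{proof}
We must choose vectors $x_u$ such that the functions $z\mapsto\|z\wedge\bigwedge_{u\in\eta}x_u\|^2$, $\eta\in\Lambda$, have a Jacobian of rank $d$ at some point.

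Given a map $f:V\sm A\to[d]$, let $\Gamma_f$ be the graph on $[d]$ whose edges are the pairs $[d]\sm f(\eta)$, for those $\eta\in\Lambda$ on which $f$ is injective. We first find $f$ such that $\Gamma_f$ contains a spanning tree and a further edge. Label one member of the cycle as $\eta=\{1,\dots,d-2\}$ and put $f(i)=i$ on $\eta$. For each $i\in\eta$ the cycle has a member $\eta-i+w_i$ with $w_i\notin\eta$. As long as $f(w_i)\in\{d-1,d\}$ for all $i$, these members and $\eta$ give a spanning tree.

Suppose that $w_i\ne w_j$ for some $i,j$. Send $w_i$ to $d$ and all other vertices outside $\eta$ to $d-1$. The cycle has a member $\eta-i-j+w_i+w$ with $w\ne j$. This gives the edge $\{j,d-1\}$ if $w=i$, and the edge $\{i,j\}$ otherwise. Neither is in the tree, in which $j$ is adjacent only to $d$.

Suppose next that all the $w_i$ equal $w$. Put $f(w)=d-1$, so that the tree is a star with centre $d$. By hypothesis $\Lambda$ has a member $\eta'\not\subseteq\eta+w$. Extend $f$ so that it is injective on $\eta'$ and $d\in f(\eta')$. Then $\eta'$ gives a further edge.

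Now take a basis $b_1,\dots,b_d$ of $\R^d$, put $x_u=b_{f(u)}$ and write $z=\sum z_ib_i$. The edge $ij$ corresponds to the function
\[
Q_{jj}z_i^2-2Q_{ij}z_iz_j+Q_{ii}z_j^2,
\]
where $Q$ is the Gram matrix of the elements $(-1)^i\bigwedge_{k\ne i}b_k$. Every positive definite $Q$ arises from some basis, so we may take $Q$ generic. At $z_1=\dots=z_d=1$, the edge $ij$ imposes the equation
\[
(Q_{jj}-Q_{ij})\dot z_i+(Q_{ii}-Q_{ij})\dot z_j=0 .
\]
The solutions of the tree equations are the multiples of one vector $\dot z$ with no zero entry. If $ij$ is the further edge, then $\dot z$ does not depend on $Q_{ij}$. So it satisfies the equation for $ij$ only if $\dot z_i+\dot z_j=0=Q_{jj}\dot z_i+Q_{ii}\dot z_j$. This is impossible since $Q_{ii}\ne Q_{jj}$.
\end{proof}

\subsection{Splitting a vertex into three}

When $\Lambda$ is a simplex boundary it has only $d-1$ members, and the pair is not solid. The next lemma will deal with this situation.

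\begin{lemma}\label{lem:three}
Let $d\ge5$ and let $C=\{a,\alpha,\beta\}$ be a set of three vertices of $H$. Suppose that $V\sm C$ contains a set $\tau$ of size $d-2$, a vertex $v\notin\tau$, and vertices $w_i\notin\tau+v$ for $i\in\tau$, not necessarily distinct, such that $\tau+a+\beta$ and
\[
\tau-i+a+\alpha+v,\qquad \tau-i+a+\alpha+\beta,\qquad \tau-i+\alpha+\beta+w_i\qquad(i\in\tau)
\]
are hyperedges. Then $C$ is solid.
\end{lemma}
\begin{proof}
Label $\tau=\{1,\dots,d-2\}$. Put $x_i=e_i$ for $i\in\tau$, $x_v=\mathbf v$, and $x_{w_i}=\mathbf w$ for all $i$. Fix $z_\alpha=0$ and write $z_a=\xi$, $z_\beta=\zeta$. A bar will denote projection onto the last two coordinates, and $[\,\cdot\,,\cdot\,]$ the determinant in $\R^2$. Let
\[
g_i(\xi,\zeta)=\Big\|\xi\wedge\zeta\wedge\bigwedge_{j\in\tau-i}e_j\Big\|^2=[\bar\xi,\bar\zeta]^2+\|\xi_i\bar\zeta-\zeta_i\bar\xi\|^2 .
\]
The given hyperedges yield the functions $\|\bar\xi-\bar\zeta\|^2$, $g_i(\xi,\mathbf v)$, $g_i(\xi,\zeta)$ and $g_i(\zeta,\mathbf w)$. We evaluate their Jacobian with respect to $(\xi,\zeta)$ at the following point.
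\[
\begin{array}{c|cccc|c}
\text{coordinate}&1&2&3&4,\dots,d-2&\text{last two}\\\hline
\xi&0&0&1&0&(1,0)\\
\zeta&1&0&0&0&(1,1)\\
\mathbf v&0&1&0&1&(1,1)\\
\mathbf w&0&1&0&1&(0,1)
\end{array}
\]
Let $(\dot\xi,\dot\zeta)$ lie in the kernel. The functions $g_1(\xi,\mathbf v)$, $g_2(\xi,\zeta)$ and $g_3(\zeta,\mathbf w)$ show that $[\bar\xi,\bar{\mathbf v}]$, $[\bar\xi,\bar\zeta]$ and $[\bar\zeta,\bar{\mathbf w}]$ have derivative zero. By the first and third of these conditions, the projections of $\dot\xi$ and $\dot\zeta$ have the form $s\bar{\mathbf v}$ and $t\bar{\mathbf w}$. The second gives $t=0$, and then $\|\bar\xi-\bar\zeta\|^2$ gives $s=0$.

Next, $g_i(\xi,\mathbf v)$ gives $(2\xi_i-\mathbf v_i)\dot\xi_i=0$, so $\dot\xi_i=0$ for $i\ne1$. Similarly $g_i(\zeta,\mathbf w)$ gives $(\zeta_i-\mathbf w_i)\dot\zeta_i=0$, so $\dot\zeta_i=0$ for $i\ne3$. Finally $g_1(\xi,\zeta)$ and $g_3(\xi,\zeta)$ give $\dot\xi_1=\dot\zeta_3=0$. Hence the rank is $2d$.
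\end{proof}

\section{Contracting flag pseudomanifolds}\label{sec:flag}

The next result is the main step in the proof of Theorem \ref{thm:main}. A set of vertices is called {\em connected} if it induces a connected graph.

\begin{theorem}\label{thm:solid}
Let $d\ge5$ and let $\cS$ be a flag normal $(d-1)$-pseudomanifold. Then every connected set of vertices $W$ which is disjoint from some facet is solid in $H(\cS)$.
\end{theorem}
\begin{proof}
We use induction on $|W|$. Choose two facets which share a ridge, such that one of them, $\sigma$, misses $W$ and the other meets $W$. Let $v$ be a vertex of this ridge. Then $X=W\cap N(v)$ is non-empty. Each component of $W\sm X$ is solid by induction, and by (S3) it stays solid when other components are contracted.

Let $H'$ be obtained from $H(\cS)$ by contracting each of these components, and let $\pi$ be the quotient map on vertices. We call the contracted vertices {\em remote}. Two distinct vertices of $H'$ are {\em adjacent} if they have adjacent preimages. Thus the vertices of a hyperedge of $H'$ are pairwise adjacent, no vertex of $N[v]$ is affected by $\pi$, and
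\begin{equation}\label{eq:remote}
\text{a remote vertex is adjacent neither to $v$ nor to another remote vertex.}
\end{equation}

By (S2), it is enough to prove that every connected set $C\subseteq\pi(W)$ is solid in $H'$. We do this by a second induction, on $|C|$, and may assume that $|C|\ge2$.

Suppose that $C$ has a cut vertex $c$. Then $C$ is the union of two smaller connected sets $C',C''$ which meet only in $c$, with no edge between $C'-c$ and $C''-c$. Both are solid, so $C$ is solid by (S3) and (S2). We may therefore assume that $C$ has no cut vertex.

By \eqref{eq:remote}, $C$ contains a vertex of $X$, and hence of $\lk(v)$. It misses the facet $\sigma-v$ of $\lk(v)$. So $\lk(v)$ has facets $\tau+u$ and $\tau+a$ with
\[
|\tau|=d-2,\qquad(\tau+u)\cap C=\emptyset,\qquad a\in C .
\]
The set $D=C-a$ is connected, and hence solid in $H'$. Let $\Lambda$ be the family of sets $\eta$ disjoint from $C$ such that $\eta+a+c$ is a hyperedge of $H'$ for some $c\in D$. This is the family in Lemma \ref{lem:two} for the pair $C/D$ in $H'/D$. Put $\cK=\lk(\{a,v\})$.

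\begin{claim}\label{clm:link}
$\Lambda$ contains a non-zero cycle. If $\Lambda$ is a simplex boundary, then $\Lambda=\partial(\tau+v)$ and $\tau$ is the only facet of $\cK$ disjoint from $D$.
\end{claim}
\begin{proof}
Let $R$ be the chain of facets of $\lk(a)$ which are disjoint from $\pi^{-1}(D)$. Each member of $\partial R$ extends to a facet of $\lk(a)$ by a vertex of $\pi^{-1}(D)$. Hence the cycle $\pi_*\partial R$ is contained in $\Lambda$.

Suppose first that $D$ contains no vertex of $\cK$. By flagness, all neighbours of $a$ in $D$ are then remote. By \eqref{eq:remote}, no member of $\partial R$ contains a vertex of a contracted component, so $\pi_*\partial R=\partial R$. Moreover $R$ includes all facets of $\lk(a)$ through $v$, so $|R|\ge2$. By Lemma \ref{lem:boundary}, $\partial R$ is non-zero and is not a simplex boundary. Hence $\Lambda$ is not a simplex boundary either.

Suppose now that $D$ contains a vertex of $\cK$. Let $R'$ be the chain of facets of $\cK$ disjoint from $D$. Then $\tau\in R'$, so $\partial R'\ne0$ by Lemma \ref{lem:boundary}. The link of $v$ in $\pi_*\partial R$ is $\partial R'$, because $\pi$ does not affect $N[v]$. Thus $\pi_*\partial R\ne0$. If $\Lambda=\partial\rho$, then $\pi_*\partial R=\partial\rho$, so $v\in\rho$ and $\partial R'=\partial(\rho-v)$. Lemma \ref{lem:boundary} now gives $R'=\{\rho-v\}=\{\tau\}$.
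\end{proof}

If $\Lambda$ is not a simplex boundary, then $C$ is solid by Lemma \ref{lem:two} and (S2). So assume that $\Lambda=\partial(\tau+v)$. We will divide $D$ into two parts and apply Lemma \ref{lem:three}.

Let $\tau+a+b$ be the facet of $\cS$ other than $\tau+a+v$ which contains $\tau+a$. Since $\tau\in\Lambda$, the vertex $b'=\pi(b)$ lies in $D$. By flagness $b$ is not adjacent to $v$, so $b'$ is remote. For $i\in\tau$, let $\tau-i+b_i$ be the facet of $\cK$ other than $\tau$ which contains $\tau-i$. By Claim \ref{clm:link}, $b_i\in D\cap X$.

All the $b_i$ lie in one component of $D-b'$. To see this, let $i\ne j$ and delete $i$ and $j$ from the polygon $\lk_\cK(\tau-i-j)$. What remains is a path in $N(v)$ from $b_i$ to $b_j$. If this path left $D$, then its first vertex $y$ outside $D$ would give a member $\tau-i-j+v+y$ of $\Lambda$ which is not contained in $\tau+v$.

Let $A$ be this component and put $B=D\sm A$. Then $A$ and $B$ are connected, so they are solid in $H'$ by induction. Since $b'$ is the only vertex of $B$ with a neighbour in $A$, (S3) shows that $A$ is solid in $H'/B$. Let $H''=(H'/B)/A$, and let $\alpha$ and $\beta$ be the images of $A$ and $B$. By (S2), it remains to show that $\{a,\alpha,\beta\}$ is solid in $H''$.

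The vertices $b$ and $b_i$ show that $\tau+a+\beta$ and $\tau-i+a+\alpha+v$ are hyperedges of $H''$. To find the other hyperedges needed for Lemma \ref{lem:three}, let $Z\subseteq E(H'')$ be the image of the cycle of all facets of $\cS$.

Consider the link of $\{a,\beta\}$ in $Z$. Any member $\eta$ which avoids $\alpha$ belongs to $\Lambda=\partial(\tau+v)$. For $\eta\in\partial(\tau+v)$, the ridge $\eta+a$ of $\cS$ lies in $\tau+v+a$ and in one other facet. The last vertex of that facet is $b$ if $\eta=\tau$, and is some $b_i$ otherwise. So $\tau$ is a member of the link, and is the only member avoiding $\alpha$. Since the link is a cycle, it must contain $\tau-i+\alpha$ for each $i\in\tau$. Thus
\[
\tau-i+a+\alpha+\beta\in Z\qquad(i\in\tau).
\]

As $Z$ is a cycle, it has another member $\tau-i+\alpha+\beta+w_i$ with $w_i\ne a$. This comes from a hyperedge $\tau-i+x+b'+w_i$ of $H'$ with $x\in A$. By \eqref{eq:remote}, we have $w_i\ne v$ and $x\in X$. If $w_i=i$, then flagness makes $\tau+x$ a facet of $\lk(v)$. This forces $x\in\{u,a\}$, contrary to $x\in A$. Hence $w_i\notin\tau+v$, and Lemma \ref{lem:three} completes the proof.
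\end{proof}

We will apply Theorem \ref{thm:solid} to the non-neighbours of a vertex. The following elementary lemma is close to the familiar comparison of a flag pseudomanifold with the cross-polytope, see \cite{A}.

\begin{lemma}\label{lem:susp}
Let $d\ge2$, let $v$ be a vertex of a flag normal $(d-1)$-pseudomanifold $\cS$, and put $W=V(\cS)\sm N[v]$. Then $W$ is connected and $H(\cS)/W=H(\Sigma\lk(v))$. If the link of every face of size $d-2$ is $C_4$, then $\cS\cong\Sigma^{d-2}C_4$.
\end{lemma}
\begin{proof}
Each facet $\tau$ of $\lk(v)$ lies in a unique facet $\tau+b(\tau)\ne\tau+v$ of $\cS$. By flagness, the facets of $\cS$ with no vertex in $W$ are the sets $\tau+v$, and those with exactly one vertex in $W$ are the sets $\tau+b(\tau)$. This identifies $H(\cS)/W$.

Let $\tau=\eta+x$ and $\tau'=\eta+x'$ be facets of $\lk(v)$ which share a ridge. Deleting $x,v,x'$ from the induced polygon $\lk(\eta)$ leaves a path in $W$ from $b(\tau)$ to $b(\tau')$. So all the vertices $b(\tau)$ lie in one component of $W$. On the other hand, for any component $W_1$ there is a ridge $\tau$ disjoint from $W_1$ which extends to a facet by a vertex $b\in W_1$. Then $\tau\subseteq N(v)$ and $b=b(\tau)$. Hence $W$ is connected.

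If all the polygons have length four, then all the $b(\tau)$ coincide. The facets of $\Sigma\lk(v)$ then form a cycle in $\cS$, so $\cS=\Sigma\lk(v)$. The last assertion follows by induction on $d$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $d\ge5$ and $m\ge4$. Let $\cS$ be a flag normal $(d-1)$-pseudomanifold with a face $\eta$ of size $d-2$ whose link has length at least $m$. If $H(\Sigma^{d-2}C_m)$ is volume rigid in $\R^d$, then so is $H(\cS)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:susp} to the vertices of $\eta$ in turn. This contracts $\cS$, through the flag normal pseudomanifolds $\Sigma^{|\gamma|}\lk(\gamma)$ with $\gamma\subseteq\eta$, to $\Sigma^{d-2}\lk(\eta)$. Then contract edges of the polygon until its length is $m$. Each contracted set is connected and misses a facet, so the result follows from Theorem \ref{thm:solid} and (S1).
\end{proof}

\section{Volume rigidity of suspended polygons}\label{sec:base}

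We now treat $\Sigma^{d-2}C_4$ for $d\ge6$, and $\Sigma^3C_5$. In both cases we perturb a cross-polytope whose diagonals lie on concurrent lines.

\subsection{A limiting system}

Label the vertices of $\Sigma^{d-2}C_4$ by the pairs $(i,s)\in[d]\times\{1,2\}$, so that its facets are the sets $\{(i,t_i):i\in[d]\}$ for $t\in\{1,2\}^d$. Let $Q$ be positive definite, let $y$ be a $d\times d$ matrix with zero diagonal, and put
\[
p(i,s)=g_Q\Big(s^{-1}e_i-\sum_jy_{ij}e_j\Big).
\]
Write $T=\diag(t)$. By \eqref{eq:metric}, the facet $t$ has $F_t=(\det T)^{-2}\,\Phi(t)$, where
\[
\Phi(t)=\nu^\top Q\,\nu,\qquad\nu=\adj(I_d-Ty)\,t .
\]
The pair $(Q,y)$ has $2d^2-\binom{d+1}2$ parameters, which is exactly the rank required for volume rigidity. So we want the Jacobian of $(Q,y)\mapsto(\Phi(t))_{t\in\{1,2\}^d}$ to have zero kernel. Since this map is polynomial, we may test this at any symmetric $Q$.

As a polynomial in $t$, the part of $\Phi$ of degree $k$ is homogeneous of degree $k-2$ in $y$. For $I\subseteq[d]$, let $f_I(Q,y)$ be the coefficient of $t^I=\prod_{i\in I}t_i$ in $\Phi$. It involves only entries of $Q$ and $y$ with both indices in $I$. It does not involve the diagonal of $Q$, since $t_i$ divides $\nu_i$.

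Put $\chi(s)=s^2-3s+2$. Reducing $\Phi$ modulo $\chi(t_1),\dots,\chi(t_d)$ gives a multilinear polynomial, whose coefficients $\hat f_I$ are fixed linear combinations of the values of $\Phi$ on $\{1,2\}^d$. For $|I|\ge3$, every term of $\hat f_I-f_I$ has degree greater than $|I|-2$ in $y$.

Consider the equations for a vector $(\dot Q,\dot y)$ in the kernel of the Jacobian at $(Q,\varepsilon y)$. For $\varepsilon\ne0$ we may append the equations $\varepsilon^{3-|I|}\,d\hat f_I=0$ for $|I|\ge3$. As $\varepsilon\to0$, the system tends to
\begin{align}
t^\top\dot Q\,t+2\,t^\top Q\,T\dot y\,t&=0\qquad(t\in\{1,2\}^d),\label{eq:E1}\\
\sum_{i\ne j}\frac{\partial f_I}{\partial y_{ij}}(Q,y)\,\dot y_{ij}&=0\qquad(|I|\ge3).\label{eq:E2}
\end{align}
If $\dot y=0$, then \eqref{eq:E1} gives $\dot Q=0$. Indeed, after reduction the coefficients of $t_it_j$ and $t_i$ are $2\dot Q_{ij}$ and $3\dot Q_{ii}$.

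\begin{lemma}\label{lem:gradient}
Let $d\ge5$, let all off-diagonal entries of $Q$ equal $1$, and let $y$ be generic. Then every solution of \eqref{eq:E2} has the form $\dot y_{ij}=\phi_j-\phi_i$ for some $\phi\in\R^d$.
\end{lemma}
\begin{proof}
The conclusion says that $\dot y$ is skew-symmetric and that $\dot y_{ij}+\dot y_{jk}+\dot y_{ki}=0$ for all $i,j,k$. This can be checked on each set of five indices, so we may assume that $d=5$.

For our choice of $Q$, $f_I$ is the coefficient of $t^I$ in $(\one^\top\nu)^2$. We have
\[
\one^\top\nu=-\det T\cdot\det\begin{pmatrix}0&\one^\top\\ \one&T^{-1}-y\end{pmatrix}=\sum_{K\ne\emptyset}D_K\,t^K .
\]
Here $D_K$ is the determinant of the bilinear form $-y$ on the vectors $e_k-e_{k_0}$, $k\in K-k_0$, for any $k_0\in K$. (Expand in the entries of $T^{-1}$, and in each minor subtract row and column $k_0$ from the other rows and columns indexed by $K$.) Thus $f_I=\sum D_KD_{I\sm K}$, summed over the non-empty proper subsets $K$ of $I$.

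Adding $\phi_j-\phi_i$ to each $y_{ij}$ does not change $D_K$. So the matrices in the statement solve \eqref{eq:E2} for every $y$, and it suffices to find one $y$ for which there are no other solutions.

Write $y=s+b$ with $s$ symmetric and $b$ skew-symmetric, and put $\beta_{ijk}=b_{ij}+b_{jk}+b_{ki}$. Then
\[
D_i=1,\qquad D_{ij}=2s_{ij},\qquad D_{ijk}=\beta_{ijk}^2+(\text{a function of }s).
\]
The equations with $|I|=3$ say that $\dot s_{ij}+\dot s_{jk}+\dot s_{ki}=0$ for each triple. Their matrix is the adjacency matrix of the Petersen graph, which has eigenvalues $3,1,-2$. (The same matrix appears in \cite{CJT,LNPR}.) Hence $\dot s=0$.

Read indices modulo $5$. Take $s_{12}=s_{21}=1$, all other entries of $s$ zero, $b_{i,i+1}=2/5$ and $b_{i,i+2}=-1/5$. Then $\beta_{i,i+1,i+2}=1$ and $\beta_{i,i+1,i+3}=0$. For $|I|=4$, $f_I$ is $2\sum_{\{i,j,k\}\subset I}\beta_{ijk}^2$ plus a function of $s$. So these equations read
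\[
\dot\beta_{i,i+1,i+2}+\dot\beta_{i+1,i+2,i+3}=0 .
\]
Since $5$ is odd, $\dot\beta_{i,i+1,i+2}=0$ for all $i$. Apply the identity $\dot\beta_{jkl}-\dot\beta_{ikl}+\dot\beta_{ijl}-\dot\beta_{ijk}=0$ to four consecutive indices. It shows that $\dot\beta_{i,i+1,i+3}$ has the same value $\kappa$ for all $i$.

Finally, a $3\times3$ determinant gives $D_{12kl}=2\beta_{1kl}\beta_{2kl}$, while $D_K=0$ for the other two sets of size four. Hence
\[
\tfrac14f_{[5]}=\beta_{134}\beta_{234}+\beta_{135}\beta_{235}+\beta_{145}\beta_{245}+\beta_{345}^2 .
\]
Its derivative is $\dot\beta_{134}+\dot\beta_{245}=2\kappa$. Thus $\kappa=0$ and $\dot\beta=0$, as required.
\end{proof}

\subsection{The cross-polytope}

\begin{proposition}\label{prop:cross}
$H(\Sigma^{d-2}C_4)$ is volume rigid in $\R^d$ for all $d\ge6$.
\end{proposition}
\begin{proof}
It suffices to show that \eqref{eq:E2} forces $\dot y=0$ for generic $(Q,y)$. By restricting to sets of six indices, we may assume that $d=6$. We then need only one suitable pair $(Q,y)$.

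Let $y$ be generic and let $Q=J+\delta M$. Here $J$ is the all-ones matrix, and $M$ is the adjacency matrix of the pentagon $12345$ together with an isolated vertex $6$. For $|I|=3$ we have $f_I(Q,y)=2\sum Q_{ij}y_{jk}$, summed over the orderings $(i,j,k)$ of $I$. This is linear in $Q$ and in $y$.

Partition $[6]$ into three ordered pairs. For a function $h$ on triples, let $\Delta h$ be the signed sum of $h$ over the eight triples with one element in each pair, where each second element contributes a factor $-1$. Then $\Delta$ annihilates all functions of the form $I\mapsto\sum_{\{i,j\}\subset I}c_{ij}$, and $f_I(J,\dot y)$ has this form. So for $\delta\ne0$, \eqref{eq:E2} implies
\begin{equation}\label{eq:Delta}
\Delta f_I(M,\dot y)=0
\end{equation}
for every such partition. Append these equations to \eqref{eq:E2} and put $\delta=0$.

By Lemma \ref{lem:gradient}, a solution has $\dot y_{ij}=\phi_j-\phi_i$. Up to a function annihilated by $\Delta$, we then have
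\[
f_{\{i,j,k\}}(M,\dot y)=4(M_{ij}\phi_k+M_{jk}\phi_i+M_{ki}\phi_j).
\]
For the partition $12,34,56$, equation \eqref{eq:Delta} becomes $-(\phi_5-\phi_6)+(\phi_3-\phi_4)-(\phi_1-\phi_2)=0$, that is,
\[
\phi_6=\phi_1+\dots+\phi_5-2(\phi_2+\phi_3).
\]
Rotating the pentagon shows that $\phi_i+\phi_j$ is the same for all five of its edges $ij$. Hence $\phi_1=\dots=\phi_5$, and then $\phi_6$ has the same value. So $\dot y=0$. It follows that \eqref{eq:E2} has only the zero solution for small $\delta\ne0$.
\end{proof}

\subsection{The triple suspension of a pentagon}

The complex $\Sigma^3C_5$ has $11$ vertices and $40=5\cdot11-\binom62$ facets, so here every constraint is needed.

\begin{proposition}\label{prop:pentagon}
$H(\Sigma^3C_5)$ is volume rigid in $\R^5$.
\end{proposition}
\begin{proof}
Contract an edge of the pentagon. Label the resulting cross-polytope so that the contracted vertex is $(1,1)$ and the three suspension pairs have indices $3,4,5$. We apply Lemma \ref{lem:contract} with $C=V$. It suffices to show that the $32$ functions $F_t$, together with the eight functions
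\[
\Big\|z\wedge\bigwedge_{i=3}^5\big(p(i,t_i)-p(1,1)\big)\Big\|^2\qquad(t_3,t_4,t_5\in\{1,2\}),
\]
have a Jacobian of rank $40$ with respect to $(p,z)$.

Parametrise $p$ as above and put $z=\lambda\,g_Q(e_2-w)$, where $w_2=0$. This gives $40$ parameters $(Q,y,w,\lambda)$. Up to constant factors, the eight new functions are $\lambda^2\mu^\top Q\mu$, where
\[
\mu=\adj(I_5-Ty-e_2w^\top)\,t,\qquad t=(1,0,t_3,t_4,t_5).
\]
(This follows from \eqref{eq:metric} by sending one vertex to infinity in the direction $z$.) Put $\lambda=1$ and take the limit $\varepsilon\to0$ as before. We obtain \eqref{eq:E1}, \eqref{eq:E2} and
\begin{equation}\label{eq:E3}
\mu^\top\dot Q\mu+2\mu^\top Q\big(\mu'+\langle\dot w,t\rangle e_2+\dot\lambda\mu\big)=0\qquad(t_3,t_4,t_5\in\{1,2\}).
\end{equation}
In \eqref{eq:E3}, $\mu=t+\langle w,t\rangle e_2$ is the value at $y=0$, and $\mu'$ is the derivative there in the direction $\dot y$. We will show that this system has only the zero solution when $y$ is generic,
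\[
Q=J+e_2e_2^\top+e_3e_3^\top,\qquad w=\delta(e_3+e_4),
\]
and $\delta\ne0$ is small.

By Lemma \ref{lem:gradient}, $\dot y_{ij}=\phi_j-\phi_i$. Put $m_j=\dot Q_{jj}$ and $L_i=2\sum_j(\phi_j-\phi_i)t_j$. The left side of \eqref{eq:E1} is then the left side of the polynomial identity
\begin{equation}\label{eq:identity}
t^\top\dot Qt+t_2^2L_2+t_3^2L_3=\sum_jm_j\chi(t_j)+\chi(t_2)L_2+\chi(t_3)L_3 .
\end{equation}
This identity holds because the difference of its two sides is multilinear and vanishes on $\{1,2\}^5$. Its constant and linear terms give
\begin{equation}\label{eq:m}
\sum_jm_j=0,\qquad 3m_j=4(2\phi_j-\phi_2-\phi_3).
\end{equation}

We turn to \eqref{eq:E3}. Differentiating the formula for $\mu$ gives
\[
\mu'_2=\sum_{i,j}w_it_it_j(\phi_j-\phi_i),\qquad
\mu'_i=t_i\sum_j(1+w_j)t_j(\phi_j-\phi_i)\quad(i\ne2).
\]
These sum to zero, so $\mu^\top Q\mu'=\mu_2\mu_2'+\mu_3\mu_3'$. The second product is divisible by $t_3^2$, and the other terms of \eqref{eq:E3} have degree at most two. So the coefficient of $t_3t_4t_5$ in the reduction of \eqref{eq:E3} comes from $2\mu_2\mu_2'$ alone, and equals $2\delta^2(2\phi_5-\phi_3-\phi_4)$. For $\delta\ne0$ we may therefore append the equation
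\begin{equation}\label{eq:cubic}
2\phi_5=\phi_3+\phi_4 .
\end{equation}

It remains to solve the enlarged system at $\delta=0$. Put $\ell=1+t_3+t_4+t_5$ and
\[
u=\langle\dot w,t\rangle+\dot\lambda\ell=u_0+u_3t_3+u_4t_4+u_5t_5 .
\]
Using \eqref{eq:identity} with $t_1=1$ and $t_2=0$, we can write \eqref{eq:E3} as
\[
m_2+L_2+\ell u+\dot\lambda(3t_3-2)=0\qquad(t_3,t_4,t_5\in\{1,2\}).
\]
The coefficients of $t_it_j$ give $u_i+u_j=0$ for $3\le i<j\le5$, so $u=u_0$. The coefficients of $t_4$ and $t_5$ give $\phi_4=\phi_5$. By \eqref{eq:cubic} we may now normalise $\phi$ so that $\phi_3=\phi_4=\phi_5=0$. The coefficients of $t_4$, $t_3$ and $1$ give in turn
\[
u_0=2\phi_2,\qquad\dot\lambda=0,\qquad m_2=-2\phi_1 .
\]
By \eqref{eq:m}, we also have $2\phi_1=3\phi_2$ and $3m_2=4\phi_2$. Hence $\phi=0$. It follows that $\dot y$, $\dot Q$, $\dot w$ and $\dot\lambda$ all vanish.
\end{proof}

\section{Volume rigidity of flag manifolds}\label{sec:proofs}

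\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d\ge6$, apply Propositions \ref{prop:reduce} and \ref{prop:cross} with $m=4$. Suppose that $d=5$ and $\cS\not\cong\Sigma^3C_4$. By Lemma \ref{lem:susp}, some face of size three has a link of length at least five. So we can apply Propositions \ref{prop:reduce} and \ref{prop:pentagon} with $m=5$. Finally, $\Sigma^3C_4$ has $32<35=5\cdot10-\binom62$ facets, so it is not volume rigid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Let $\ell$ be the squared distance between two vertices. By Theorem \ref{thm:main}, $d\ell$ lies in the span of the $dF_\sigma$ at a generic point. Hence $\ell$ is algebraic over the field generated over $\mathbb Q$ by the $F_\sigma$. So there is an identity $\sum_{k=0}^ma_k\ell^k=0$ in which each $a_k$ is a rational polynomial in the $F_\sigma$, and $a_m$ is not identically zero on realisations. Since $p$ is generic, $a_m(p)\ne0$. Thus $\ell$ takes at most $m$ values on the realisations with the same facet volumes as $p$. This holds for every pair of vertices, and the pairwise distances determine the congruence class.
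\end{proof}

The flex in Proposition \ref{prop:sharp} is affine. It is the analogue, for facet normals, of the flex of a bar-joint framework whose edge directions lie on a conic at infinity \cite{C}.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $p$ be generic, and let $\mathcal P$ be the set of pairs of vertices which lie in the same factor of the join. Since $|\mathcal P|=d+\lfloor d/2\rfloor>d+1$, there is a non-zero $c\in\R^{\mathcal P}$ with $\sum c_{uv}=0$ and $\sum c_{uv}(p_u+p_v)=0$. Put $M=\sum c_{uv}(p_up_v^\top+p_vp_u^\top)$. For every affine function $h$ with gradient $n$ we have
\[
n^\top Mn=2\sum_{uv\in\mathcal P}c_{uv}\,h(p_u)h(p_v).
\]
Each facet $\sigma$ meets each pair in $\mathcal P$, so $n_\sigma^\top Mn_\sigma=0$.

Choose $uv$ with $c_{uv}\ne0$. There is a set of $d-1$ vertices which avoids $u,v$ and meets every other pair in $\mathcal P$. Taking $h$ to vanish on this set, but not at $p_u$ or $p_v$, shows that $M\ne0$. Let $Q=I_d+sM$ with $s\ne0$ small. By \eqref{eq:metric}, $g_Q$ preserves all facet volumes of $p$. It is close to the identity and is not orthogonal, so $p$ is not volume rigid.
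\end{proof}

\section{Closing remarks and open problems}

\subsection{Flag $3$-spheres}

When $d=4$, the configuration in Lemma \ref{lem:three} has seven hyperedges for eight unknowns, and our argument breaks down. Davis and Okun \cite{DO} proved the Charney--Davis conjecture for flag $3$-spheres, which says that such a sphere with $n$ vertices has at least $4n-16$ facets. A positive answer to the next question would strengthen their inequality.

\begin{problem}
Is $r(H(\cS))\ge4n-16$ for every flag $3$-sphere $\cS$ with $n$ vertices?
\end{problem}

\subsection{Global rigidity and balanced manifolds}

Corollary \ref{cor:finite} gives finiteness, but our method does not give uniqueness.

\begin{problem}
Let $d\ge6$. Is a generic realisation of a flag $(d-1)$-manifold in $\R^d$ determined up to congruence by its facet volumes?
\end{problem}

A $(d-1)$-manifold is {\em balanced} if its graph is $d$-colourable. As in a flag manifold, the two vertices opposite a ridge are then non-adjacent. However, links need not be induced subcomplexes, so the proof of Theorem \ref{thm:solid} does not apply.

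\begin{problem}
Is $H(\cS)$ volume rigid in $\R^d$ for every balanced $(d-1)$-manifold $\cS$ with $d\ge6$?
\end{problem}

\end{document}
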